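\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Bialg}{\mathrm{Bialg}}
\newcommand{\LaxCo}{\mathcal{C}\mathrm{oalg}^{\mathrm{lax}}}
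\newcommand{\Al}{\mathsf{Al}}
\newcommand{\Co}{\mathsf{Co}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cart}{\mathrm{Fun}^{\mathrm{cart}}}
\newcommand{\Span}{\mathcal{S}\mathrm{pan}}
\newcommand{\SPAN}{\mathrm{SPAN}}
\newcommand{\Seg}{2\mathcal{S}\mathrm{eg}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\Fact}{\mathcal{F}\mathrm{act}}
\newcommand{\Lex}{\mathcal{L}\mathrm{ex}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{Id}}

\title{Double $2$-Segal spaces classify tight lax bialgebras in bispans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penney associated to a double $2$-Segal space its universal Hall bialgebra, a lax bialgebra in the $(\infty,2)$-category of bispans. We turn this construction into a classification. In any $\infty$-category with finite limits, double $2$-Segal objects are equivalent to tight lax bialgebras in bispans. Here tight means that the composite `comultiply, then multiply' is preserved up to equivalence, and we show that this condition cannot be omitted. Our proof also closes a gap in the original construction.

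The main ingredient is a coherence theorem valid in every symmetric monoidal $(\infty,2)$-category: tight lax bialgebras are the same as algebras in the $\infty$-category of coalgebras and lax morphisms. In particular, Pirashvili's ordinary PROP corepresents homotopy coherent bialgebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Hall algebras are associative because Waldhausen's $S$-construction satisfies the {\em $2$-Segal condition} of Dyckerhoff--Kapranov \cite{DK} and G\'alvez-Carrillo--Kock--Tonks \cite{GKT}. Stern \cite{Stern} showed that this explanation is complete: $2$-Segal objects in an $\infty$-category $\cC$ with finite limits are the same as algebras in the $\infty$-category $\Span(\cC)$ of spans. In this paper we prove the corresponding statement for bialgebras.

A {\em double $2$-Segal object} is a bisimplicial object $\cX$ all of whose rows and columns are $2$-Segal. Penney \cite{Penney} introduced these, building on Dyckerhoff's account \cite{Dyc} of Green's theorem \cite{Green}. The simplicial object $\cX_{\bullet,1}$ gives $\cX_{1,1}$ its $m$-fold products $\mu_m$, and $\cX_{1,\bullet}$ gives it $n$-fold coproducts $\delta_n$. The two are related by the spans
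\begin{equation}
\label{gamma}
\gamma_{m,n}:\quad \cX_{m,1}\times_{\cX_{1,1}}\cX_{1,n}\longleftarrow \cX_{m,n}\longrightarrow \cX_{1,n}^{\,m}\times_{\cX_{1,1}^{\,mn}}\cX_{m,1}^{\,n}.
\end{equation}
In the $(\infty,2)$-category $\Span_2(\cC)$ of bispans, $\gamma_{m,n}$ is a $2$-morphism from `multiply, then comultiply' to `comultiply, then multiply'. For the iterated $S$-construction of an abelian category, the three terms of $\gamma_{2,2}$ parametrise crosses, $3\times 3$ grids and frames of short exact sequences.

The main theorem of \cite{Penney} says that these data extend to a {\em lax bialgebra}. This is a symmetric monoidal lax functor $F$ out of Pirashvili's PROP $\Bialg$ whose restrictions to the subcategories $\Alg$ of products and $\Coalg$ of coproducts are functors. Every morphism of $\Bialg$ has a normal form $qp^*$ with $p^*$ in $\Coalg$ and $q$ in $\Alg$. We call $F$ {\em tight} if the comparison $F(q)F(p^*)\Rightarrow F(qp^*)$ is always invertible. Penney's formulas have this property by design, as they define the value on $qp^*$ to be that composite. Our main result is that tightness characterises universal Hall bialgebras, and that $\cX$ can be recovered from its universal Hall bialgebra.

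\begin{thmintro}
\label{Main}
Let $\cC$ be an $\infty$-category with finite limits. The space of double $2$-Segal objects in $\cC$ is equivalent, naturally in $\cC$, to the space of tight lax bialgebras in $\Span_2(\cC)$. The equivalence sends $\cX$ to the object $\cX_{1,1}$ with the algebra structure of $\cX_{\bullet,1}$, the coalgebra structure of $\cX_{1,\bullet}$ and the $2$-morphisms of Eq.~\ref{gamma}.

Bialgebras in $\Span(\cC)$ correspond to those $\cX$ for which both legs of $\gamma_{m,n}$ are equivalences for all $m,n\in\{0,2\}$.
\end{thmintro}

We do not write down the lax functor by hand. Instead we show, for an arbitrary target, that a tight lax bialgebra can be assembled one operation at a time.

\begin{thmintro}
\label{Coherence}
Let $\cB$ be a symmetric monoidal $(\infty,2)$-category. The space of tight lax bialgebras in $\cB$ is naturally equivalent to the space of algebras in $\LaxCo(\cB)$, the symmetric monoidal $\infty$-category of coalgebras in $\cB$ and lax morphisms.

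In particular, for a symmetric monoidal $\infty$-category $\cV$, the space of symmetric monoidal functors $\Bialg\to\cV$ is equivalent to the space of algebras in coalgebras in $\cV$.
\end{thmintro}

The second statement extends the theorem of Pirashvili \cite{Pir} (see also Lack \cite{Lack}) from categories to $\infty$-categories. Theorem \ref{Main} follows from Theorem \ref{Coherence} by applying Stern's theorem twice. Theorem \ref{Coherence} rests in turn on a statement about the normal form alone, whose terms are defined in Section \ref{Sec:tight}.

\begin{thmintro}
\label{Gluing}
Let $A$ be a category with an orthogonal factorisation system and let $\cB$ be an $(\infty,2)$-category. Tight lax functors $A\rightsquigarrow\cB$ are equivalent to double functors from the double category of $A$ to the double $\infty$-category of lax squares in $\cB$.
\end{thmintro}

Three examples delimit Theorem \ref{Main}. First, there are lax bialgebras in bispans which are not tight. Second, the construction in \cite{Penney} passes through the assertion that {\em every} bisimplicial object defines a lax functor out of $\Bialg$, after which only $\cX_{\bullet,1}$ and $\cX_{1,\bullet}$ need to be $2$-Segal. We give a bisimplicial set for which the $2$-morphisms prescribed there violate the associativity axiom of a lax functor. We therefore make no use of that construction, and Theorem \ref{Main} shows that the main theorem of \cite{Penney} holds nonetheless. Third, the classification obstructs the existence of bialgebras. For instance, the universal Hall algebra and coalgebra of the nerve of a group form a tight lax bialgebra only when the group is abelian.

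For a single operation, the closest earlier results are those of Penney \cite{Penney0}, Stern \cite{Stern} and G\"odicke \cite{God}, the last of which also classifies algebra morphisms. G\"odicke--Ho--Stern \cite{GHS} have recently described all functors into higher categories of spans. They announce there a construction of lax $E_n$-algebras from $n$-fold $2$-Segal objects, with which our Corollary \ref{nfold} should be compared. The double category of a factorisation system is studied by Juran \cite{Juran}, and Theorem \ref{Gluing} is a lax relative of his results and of the gluing theorem of Liu--Zheng \cite{LZ}. The filling of staircases in its proof follows the pattern of the latter. The use of levelwise free nerves in Section \ref{Sec:coh} is an idea of Barkan--Steinebrunner \cite{BS}.

\paragraph{Outline.} Section \ref{Sec:back} sets up lax functors, lax squares and bispans. Sections \ref{Sec:glue}, \ref{Sec:coh} and \ref{Sec:class} prove Theorems \ref{Gluing}, \ref{Coherence} and \ref{Main} respectively. Section \ref{Sec:sharp} contains the three examples. Beyond the general theory of $\infty$-categories and of spans, we rely on three results: Abell\'an's comparison of lax functors (in Lemma \ref{nerve}), the description of the image of the squares functor (Theorem \ref{Squares}), and Stern's theorem (Theorem \ref{SternThm}).

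\paragraph{Notational conventions.} We write $\cS$ for the $\infty$-category of spaces and $\cC^\simeq$ for the core of $\cC$. The nerve of a category or $\infty$-category $A$ is the simplicial space $N_kA=\Fun([k],A)^\simeq$. For a poset this is the usual simplicial set. Subspaces are always unions of components.

A {\em commutative monoid} is a functor $R$ on finite pointed sets $\Fin$ such that $R(S)\simeq\prod_{s\in S}R(\{s\})$, where $R(S)$ denotes the value on $S_*$. Symmetric monoidal structures are commutative monoids in this sense. The assignment $(S,T)\mapsto S\times T$ is made functorial by the smash product.

Let $\Lex$ be the $\infty$-category of $\infty$-categories with finite limits and the functors preserving them. Finite products in $\Lex$ are also coproducts, so the forgetful functor from commutative monoids in $\Lex$ to $\Lex$ is an equivalence. The commutative monoid on $\cC$ is its cartesian monoidal structure, denoted $S\mapsto\cC(S)$.

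A simplicial object $\cX$ is {\em $2$-Segal} if the maps
\begin{equation*}
\cX_k\to\cX_{\{0,\dots,i,j,\dots,k\}}\times_{\cX_{\{i,j\}}}\cX_{\{i,\dots,j\}},\qquad 0\leq i<j\leq k,
\end{equation*}
are equivalences. Unitality is then automatic \cite{FGKPW}. The $2$-Segal objects in $\cC\in\Lex$ form an $\infty$-category $\Seg(\cC)\in\Lex$ whose finite limits are pointwise, and double $2$-Segal objects are the objects of $\Seg(\Seg(\cC))$.

\section{Lax functors, lax squares and bispans}
\label{Sec:back}

We use the same definitions of lax functors, bispans and lax bialgebras as (\cite{Penney} 2). In this section we put them in the form that our proofs require.

\subsection{The lax nerve}

An $(\infty,2)$-category $\cB$ is a complete Segal object in $\infty$-categories for which $\cB_0$ is a space. An ordinary category is regarded as one by way of its nerve. Write $\Un(\cB)\to\Delta^\op$ for the associated cocartesian fibration. A {\em lax functor} $F:A\rightsquigarrow\cB$ is a functor $\Un(NA)\to\Un(\cB)$ over $\Delta^\op$ which preserves cocartesian lifts of inert morphisms. It is {\em unital} if it also preserves those of degeneracies. By the Segal condition, this means that the unit $2$-morphisms are invertible.

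We list composable morphisms in the order in which they are traversed. A pair $(f,g)$ has a {\em compositor} $\Phi_{g,f}:F(g)F(f)\Rightarrow F(gf)$, and a triple $(f,g,h)$ gives an equivalence
\begin{equation}
\label{assoc}
\Phi_{h,gf}\circ\big(F(h)\Phi_{g,f}\big)\simeq\Phi_{hg,f}\circ\big(\Phi_{h,g}F(f)\big).
\end{equation}
A unital lax functor is a functor exactly when all its compositors are invertible.

The {\em lax nerve} $L\cB$ is the simplicial space whose $k$-simplices are the unital lax functors $[k]\rightsquigarrow\cB$. A triangle of $L\cB$ is {\em thin} if its compositor is invertible. Degenerate triangles are thin.

\begin{lem}
\label{nerve}
Let $\cB$ be an $(\infty,2)$-category.
\begin{enumerate}
\item The space of unital lax functors $A\rightsquigarrow\cB$ is naturally equivalent to $\Map(NA,L\cB)$.
\item For $0<i<n$, restriction $\Map(\Delta^n,L\cB)\to\Map(\Lambda^n_i,L\cB)$ is an equivalence between the subspaces of maps which send $\{i-1,i,i+1\}$ to a thin triangle. When $n=2$ no condition is placed on the horn.
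\item If the faces $012$ and $123$ of a $3$-simplex are thin, then $013$ is thin if and only if $023$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\Un$ preserves colimits, being given by a weighted colimit (\cite{GHN} 7.4). So a functor $\Un(NA)\to\Un(\cB)$ over $\Delta^\op$ is a compatible family of such functors indexed by the simplices of $NA$. Each morphism of $\Un(NA)$ comes from a single simplex, so the conditions on cocartesian lifts can be checked simplex by simplex. This proves (1).

Abell\'an (\cite{Abe} Theorem 1) identifies the unital oplax functors of complete Segal objects with the oplax normalised functors of scaled simplicial sets. Apply this to $\cB$ with its $2$-morphisms reversed. We obtain a fibrant scaled simplicial set $B$ such that $L_k\cB$ is the derived mapping space from $\Delta^k_\flat$ to $B$, naturally in $[k]$, and the two notions of thin triangle agree. Taking homotopy colimits, $\Map(K,L\cB)$ is the derived mapping space from $K_\flat$ to $B$ for each simplicial set $K$. Scaling a further triangle of $K$ cuts out the subspace on which that triangle is thin. The inclusion $\Lambda^n_i\subset\Delta^n$, with $\{i-1,i,i+1\}$ scaled, is scaled anodyne and hence a weak equivalence (\cite{Lurie2} 3.1.3, 3.1.13). This proves (2).

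Statement (3) follows from Eq.~\ref{assoc}.
\end{proof}

\subsection{Tight lax functors and lax squares}
\label{Sec:tight}

A {\em factorisation system} on an ordinary category $A$ is a pair $(E,M)$ of subcategories containing all isomorphisms, such that each morphism factors as $ae$ with $e\in E$ and $a\in M$, uniquely up to unique isomorphism. Let $\Fact$ be the $(2,1)$-category of categories with a factorisation system, functors preserving $E$ and $M$, and natural isomorphisms.

\begin{defn}
A composable pair $(f,g)$ in $A\in\Fact$, or the triangle it spans, is {\em special} if $f\in E$ or $g\in M$. A lax functor $A\rightsquigarrow\cB$ is {\em tight} if it is unital and the compositors of all special pairs are invertible. We write $\Tight(A,\cB)$ for the space of these.
\end{defn}

\begin{lem}
\label{tightcrit}
A unital lax functor is tight as soon as $\Phi_{g,f}$ is invertible for all $(f,g)$ in $E\times E$, $M\times M$ and $E\times M$. If $F$ is tight and $f=ae$, $g=a'e'$ are factorisations, then up to invertible $2$-morphisms $\Phi_{g,f}$ is the whiskering $F(a')\Phi_{e',a}F(e)$.
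\end{lem}
\begin{proof}
For the first claim apply Eq.~\ref{assoc} to $(f,e',a')$ if $f\in E$, and to $(e,a,g)$ if $g\in M$. In each case the other three compositors are invertible by hypothesis. For the second claim apply Eq.~\ref{assoc} to $(e,a,g)$ and then to $(a,e',a')$.
\end{proof}

We make the {\em grid} $[m]\times[n]$ an object of $\Fact$ by taking $E$ to be the morphisms which fix the first coordinate and $M$ those which fix the second. Define bisimplicial spaces
\begin{equation*}
D(A)_{m,n}=\Map_{\Fact}([m]\times[n],A),\qquad \Sq(\cB)_{m,n}=\Tight([m]\times[n],\cB).
\end{equation*}
The first is the {\em double category of $A$}. A morphism in $\Fact$ between grids is a product of two monotone maps, so $D([m]\times[n])$ is the representable bisimplicial set $\Delta[m,n]$.

By Lemma \ref{tightcrit}, tight lax functors on a grid are those corepresented by the Gray tensor product of Gaitsgory--Rozenblyum (\cite{GR} 10.3.2). Thus, up to the order of the two indices, $\Sq(\cB)$ is their {\em double $\infty$-category of lax squares} (\cite{GR} 10.4.1). Its arrows in both directions are the $1$-morphisms of $\cB$, and each of these is a companion of itself. For a double $\infty$-category $\cD$, let $U\cD$ consist of those cells all of whose edges in $\cD_{0,1}$ are invertible. Then $U\Sq(\cB)\simeq\cB$ naturally.

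\begin{thm}[\cite{Abe} Theorem 5, \cite{Lou} 3.4.23]
\label{Squares}
The functor $\Sq$ is fully faithful. Its image consists of the bisimplicial spaces whose rows and columns are complete Segal spaces and in which every arrow, in either direction, belongs to a companion pair.
\end{thm}

This was conjectured in \cite{GR}. That the Gray tensor products used in these references agree is explained in (\cite{LR} 1.2).

\subsection{Lax squares of bispans}

Let $\Sigma^K$ be the twisted arrow category of $K$, so that $\Sigma^k=\Sigma^{[k]}$ is the poset of intervals $[i;j]\subset[k]$ under reverse inclusion. A functor $\Sigma^k\to\cC$ is {\em cartesian} if, for all $i\leq i'\leq j'\leq j$, it sends the square on $[i;j]$, $[i;j']$, $[i';j]$, $[i';j']$ to a pullback. For $\mathbf{k}=(k_1,\dots,k_d)$, a functor on $\Sigma^{\mathbf k}=\prod_t\Sigma^{k_t}$ is cartesian if it is so in each variable. Following Haugseng \cite{Hau}, put
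\begin{equation*}
\SPAN_d(\cC)_{\mathbf k}=\Cart(\Sigma^{\mathbf k},\cC)^\simeq .
\end{equation*}
Then $\SPAN_0(\cC)=\cC^\simeq$, the complete Segal space $\SPAN_1(\cC)$ is the nerve of $\Span(\cC)$, and the $(\infty,2)$-category of {\em bispans} is $\Span_2(\cC)=U\SPAN_2(\cC)$. These functors on $\Lex$ preserve products. Applying them to $S\mapsto\cC(S)$ gives their symmetric monoidal structures.

The next statement is closely related to the universal property in \cite{GHS}. We deduce it from Theorem \ref{Squares}.

\begin{prop}
\label{SqSpan}
There is an equivalence $\SPAN_2(\cC)\simeq\Sq(\Span_2(\cC))$, natural in $\cC\in\Lex$ and hence symmetric monoidal. It is the identity of $N\Span(\cC)$ in bidegrees $(\bullet,0)$ and $(0,\bullet)$. Writing $0,01,1$ for the objects of $\Sigma^1$, it sends $Z:\Sigma^1\times\Sigma^1\to\cC$ to the lax square with $2$-morphism
\begin{equation}
\label{cell}
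Z_{01,0}\times_{Z_{1,0}}Z_{1,01}\longleftarrow Z_{01,01}\longrightarrow Z_{0,01}\times_{Z_{0,1}}Z_{01,1}.
\end{equation}
\end{prop}
\begin{proof}
Each row and column of $\SPAN_2(\cC)$ is the nerve of some $\Span(\Cart(\Sigma^k,\cC))$, so it is a complete Segal space.

The nerve of $\Sigma^K$ is the edgewise subdivision of $NK$, and subdivision preserves colimits. A functor $K\to\Span(\cC)$ is therefore a functor $\Sigma^K\to\cC$ which is cartesian on every simplex of $K$. For $K=[m]\times[n]$ we have $\Sigma^K=\Sigma^m\times\Sigma^n$. The $3$-simplices $(s,i)\leq(s,i')\leq(t,j')\leq(t,j)$ show that such a functor is cartesian in the second variable, and the first variable is symmetric. We obtain a natural map
\begin{equation*}
\kappa:\Sq(\Span(\cC))\to\SPAN_2(\cC)
\end{equation*}
which is the identity in bidegrees $(\bullet,0)$ and $(0,\bullet)$. Maps of double $\infty$-categories preserve companions, so every span is a companion of itself in $\SPAN_2(\cC)$.

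By Theorem \ref{Squares}, $\SPAN_2(\cC)$ lies in the image of $\Sq$, on which $U$ is inverse to $\Sq$. This gives the natural equivalence. By full faithfulness it identifies $\kappa$ with $\Sq$ of the inclusion $\Span(\cC)\to\Span_2(\cC)$, which proves the second claim.

The $2$-morphism of a lax square is obtained by pasting a companion unit and a companion counit on to its two edges of bidegree $(0,1)$. These two squares lie in the image of $\kappa$, and in each the central object maps by the identity to the apex of the edge shared with $Z$. Pasting in $\SPAN_2(\cC)$ is computed by pullback, so the result is Eq.~\ref{cell}.
\end{proof}

\subsection{Tight lax bialgebras}

The category $\Alg$ has finite sets as objects, and as morphisms the functions equipped with a linear order on each fibre. Composites are ordered lexicographically. Put $\Coalg=\Alg^\op$. In Pirashvili's category $\Bialg$ \cite{Pir}, a morphism $I\to J$ is an isomorphism class of spans
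\begin{equation*}
qp^*=\big(I\xleftarrow{\ p\ }P\xrightarrow{\ q\ }J\big)
\end{equation*}
in $\Alg$. Spans are composed by {\em pseudo-pullback}: one forms the pullback of sets and orders the fibres of each projection like those of the parallel map. A span has no non-trivial automorphisms. Hence $(E,M)=(\Coalg,\Alg)$ is a factorisation system on $\Bialg$. We write $\mu_m:\underline m\to\underline 1$ for the standard morphism and $\delta_n=\mu_n^*$.

Disjoint union makes all three categories symmetric monoidal. We present this structure strictly, by letting $\Bialg(S)$ be the category of finite sets and spans over $S$. A pointed map $S_*\to T_*$ acts by discarding everything that lands on the basepoint. This defines a commutative monoid in $\Fact$, and $\Alg(S)$ and $\Coalg(S)$ are defined likewise.

In \cite{Penney} a symmetric monoidal lax functor $\Bialg\rightsquigarrow\cB$ is a map of fibrations over $\Fin\times\Delta^\op$ preserving the cocartesian lifts of morphisms whose second component is inert. By straightening over $\Fin$, this is the same as a family of lax functors $\Bialg(S)\rightsquigarrow\cB(S)$ natural in $S$.

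\begin{defn}
A {\em lax bialgebra} in $\cB$ is a symmetric monoidal lax functor $F:\Bialg\rightsquigarrow\cB$ whose restrictions to $\Alg$ and $\Coalg$ are functors. It is {\em tight} if all the compositors $\Phi_{q,p^*}$ are invertible, and it is a {\em bialgebra} if $F$ is a functor.
\end{defn}

Lax bialgebras are unital, since $\Alg$ contains every object. By Lemma \ref{tightcrit}, the space of tight lax bialgebras is therefore the end
\begin{equation}
\label{end}
\int_{S\in\Fin}\Tight\big(\Bialg(S),\cB(S)\big).
\end{equation}

\section{Tight lax functors are double functors}
\label{Sec:glue}

Restricting a tight lax functor to all grids in $A$ defines a map
\begin{equation*}
c_A:\Tight(A,\cB)\to\Map(D(A),\Sq(\cB)),
\end{equation*}
natural in $A\in\Fact$ and in $\cB$. Theorem \ref{Gluing} is the assertion that $c_A$ is an equivalence. For grids this is the Yoneda lemma. We next treat staircases, from which the general case will follow formally. Throughout we fix $\cB$ and write $P(A)$ and $Q(A)$ for the source and target of $c_A$.

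\subsection{Staircases}

The {\em staircase} $\Ar_k$ is the subposet $\{(i,j)\mid i\leq j\}$ of the grid $[k]\times[k]$, with the induced factorisation system. For a simplicial subset $K\subset N\Ar_k$, let $T(K)\subset\Map(K,L\cB)$ be the subspace of maps which send all special triangles of $K$ to thin triangles. Then $P(\Ar_k)=T(N\Ar_k)$ by Lemma \ref{nerve}(1).

Let $K_0\subset N\Ar_k$ be the union of the nerves of the rectangles $\{0,\dots,t\}\times\{t,\dots,k\}$. A grid in $\Ar_k$ is a pair of monotone maps $\alpha:[m]\to[k]$, $\beta:[n]\to[k]$ with $\alpha(m)\leq\beta(0)$. So $K_0$ is the diagonal of the bisimplicial set $D(\Ar_k)$. Now $\Sq(\cB)_{m,n}$ is a subspace of $\Map(\Delta^m\times\Delta^n,L\cB)$, and the latter formula defines the right adjoint of the diagonal. It follows that $Q(\Ar_k)$ is the space of maps $K_0\to L\cB$ which are tight on every grid. That is, $Q(\Ar_k)=T(K_0)$, and $c_{\Ar_k}$ is the restriction map.

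\begin{lem}
\label{filtration}
The simplicial set $N\Ar_k$ is obtained from $K_0$ by successively attaching chains $x_0<\dots<x_n$ along inner horns $\Lambda^n_i$ such that $x_i\to x_{i+1}$ lies in $M$.
\end{lem}
\begin{proof}
Let $\sigma$ be a chain with vertices $x_s=(i_s,j_s)$. It lies outside $K_0$ exactly when $i_s>j_0$ for some $s$. In that case let $x_p$ be the first such vertex, which we call the {\em pivot}, and define the {\em marker}
\begin{equation*}
v(\sigma)=(j_0,j_p).
\end{equation*}
Since $j_0<i_p\leq j_p$, the marker lies in $\Ar_k$ and $x_0<v(\sigma)<x_p$. Moreover $x_s\leq v(\sigma)$ for all $s<p$. So $\sigma\cup\{v(\sigma)\}$ is a chain in which the marker is an inner vertex immediately preceding the pivot, and $v(\sigma)\to x_p$ lies in $M$.

Inserting or deleting the marker changes neither the first vertex nor the pivot, and so does not change the marker. The chains outside $K_0$ therefore fall into pairs $\{\sigma,\sigma\setminus v(\sigma)\}$, where $\sigma$ contains its marker. Call such a $\sigma$ {\em marked}. Order the marked chains by increasing dimension, and within one dimension by lexicographically decreasing marker, breaking ties arbitrarily. We adjoin the pairs in this order.

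Let $\sigma$ be marked, and let $\tau$ be obtained by deleting a vertex other than $v(\sigma)$. We must show that $\tau$ is present before $\sigma$ is adjoined. This is clear if $\tau$ lies in $K_0$ or is marked. Otherwise $v(\tau)\neq v(\sigma)$, since $\tau$ contains $v(\sigma)$. Deleting a vertex can only increase $j_0$, and if it leaves $j_0$ unchanged then it can only move the pivot later. Hence $v(\tau)$ is lexicographically greater than $v(\sigma)$. The partner $\tau\cup\{v(\tau)\}$ has the same dimension as $\sigma$, so it comes earlier.

By induction each stage is a simplicial subset, and $\sigma$ meets the preceding stage in exactly the horn at its marker.
\end{proof}

\begin{prop}
\label{stair}
The map $c_{\Ar_k}$ is an equivalence for every $k$.
\end{prop}
\begin{proof}
It suffices to show that $T(K')\to T(K)$ is an equivalence for each step $K'=K\cup_{\Lambda^n_i}\Delta^n$ of Lemma \ref{filtration}. The triangle $\{i-1,i,i+1\}$ is special. By Lemma \ref{nerve}(2), each point of $T(K)$ has a contractible space of extensions to $K'$ which make this triangle thin. It remains to check that these extensions lie in $T(K')$.

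If $n=2$ the only new non-degenerate triangle is the one just made thin, and if $n\geq 4$ there is none. Let $n=3$ and suppose that the new face is special. We show that the other three faces are special too. As they lie in $K$ they are then thin, and Lemma \ref{nerve}(3) finishes the proof.

For $i=1$ the new face is $023$, and $012$ is special. The first coordinate increases strictly along $x_1\to x_2$, so $x_0\to x_2$ is not in $E$. Hence $x_2\to x_3$ lies in $M$. So does $x_1\to x_3$, and thus $123$ and $013$ are special.

For $i=2$ the new face is $013$, and $123$ and $023$ are special. Either $x_0\to x_1$ lies in $E$, or else $x_1\to x_3$ lies in $M$, in which case so does $x_1\to x_2$. In both cases $012$ is special.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Gluing}]
Restriction along the diagonal $[k]\to\Ar_k$ is an equivalence
\begin{equation*}
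\Map_{\Fact}(\Ar_k,A)\simeq N_kA,
\end{equation*}
natural in $[k]$ and $A$. Indeed, an extension of a chain $y_0\to\dots\to y_k$ must send $(i,j)$ to the middle object in the factorisation of $y_i\to y_j$, and orthogonality supplies unique morphisms between these objects. Using Proposition \ref{stair}, form the composite
\begin{equation*}
Q(A)\times N_kA\simeq Q(A)\times\Map_{\Fact}(\Ar_k,A)\to Q(\Ar_k)\simeq P(\Ar_k)\to L_k\cB,
\end{equation*}
whose last map is restriction to the diagonal. It defines a map $\rho_A:Q(A)\to\Map(NA,L\cB)$, natural in $A$. By the naturality of $c$, the composite $\rho c$ is the inclusion of $P(A)$.

We claim that $\rho_A$ takes values in $P(A)$. This holds whenever $c_A$ is an equivalence, and so for every retract of $\Ar_2$. For $t=1,2$ let $W_t$ be the poset $[3]$, with $E$ generated by the arrows in $\{0,\dots,t\}$ and $M$ by those in $\{t,\dots,3\}$. Both are retracts of $\Ar_2$ in $\Fact$, by the following maps:
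\begin{equation*}
\begin{array}{c|c|cccccc}
 & \text{image in }\Ar_2 & 00&01&02&11&12&22\\ \hline
W_1 & 00<02<12<22 & 0&1&1&2&2&3\\
W_2 & 00<01<02<22 & 0&1&2&1&2&3
\end{array}
\end{equation*}
Let $(f,g)$ be a special pair in $A$. If $f\in E$, factoring $g$ exhibits the pair as the image of the special triangle $013$ under a morphism $W_2\to A$. If $g\in M$, factoring $f$ exhibits it as the image of the special triangle $023$ under a morphism $W_1\to A$. The claim follows from the naturality of $\rho$.

We now have $\rho:Q\to P$ with $\rho c\simeq\id$. On grids $c$ is an equivalence, and hence so is the natural endomorphism $c\rho$ of $Q$. Since $D(A)$ is the colimit of the representables $D([m]\times[n])$ mapping to it, $Q(A)$ is the limit of $Q([m]\times[n])$ over the grids in $A$. So $c\rho$ is an equivalence for every $A$. Thus $c$ has both a left and a right inverse.
\end{proof}

\section{Tight lax bialgebras are algebras in coalgebras}
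\label{Sec:coh}

Let $\cD$ be a $(d+1)$-fold simplicial commutative monoid in spaces. Its {\em coalgebras in the last direction} form the $d$-fold simplicial commutative monoid
\begin{equation*}
\Co(\cD)_{\mathbf k}(S)=\Map\big(N\Coalg(-),\,\cD_{\mathbf k,\bullet}(S\times -)\big),
\end{equation*}
where maps are taken in $\Fun(\Delta^\op\times\Fin,\cS)$. Replacing $\Coalg$ by $\Alg$ defines $\Al(\cD)$. As $\Alg$ is the monoidal envelope of the associative operad (\cite{HA} 2.2.4), $\Al(N\cV)$ is the space of algebras in a symmetric monoidal $\infty$-category $\cV$.

For a symmetric monoidal $(\infty,2)$-category $\cB$, the simplicial space $\Co(\Sq(\cB))$ is a limit of complete Segal spaces, and so is one itself.

\begin{defn}
The symmetric monoidal $\infty$-category $\LaxCo(\cB)$ is the one with nerve $\Co(\Sq(\cB))$.
\end{defn}

Its objects are the coalgebras in $\cB$. Its morphisms are the coalgebras in the $\infty$-category of arrows and lax squares, as in the approach of Johnson-Freyd--Scheimbauer \cite{JFS}. Explicitly, they are $1$-morphisms $f$ with coherent $2$-morphisms $\delta_nf\Rightarrow f^{\otimes n}\delta_n$.

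The cartesian product of sets defines functors
\begin{equation*}
\Alg(S)\times\Coalg(T)\to\Bialg(S\times T),\qquad (I,J)\mapsto I\times J,
\end{equation*}
strictly natural in $S$ and $T$. A pair $(q:I\to I',\ p^*:J\to J')$ is sent to the span $I\times J\leftarrow I\times J'\to I'\times J'$, with fibres ordered as those of $p$ and $q$. This is functorial because the square formed by $q\times\id$ and $\id\times p$ is a pseudo-pullback. On nerves we obtain maps
\begin{equation*}
\pi:N_m\Alg(S)\times N_n\Coalg(T)\to D(\Bialg(S\times T))_{m,n},
\end{equation*}
natural in all four variables.

\begin{prop}
\label{bilinear}
For every bisimplicial commutative monoid $\cD$, composition with $\pi$ is an equivalence from the space of maps of bisimplicial commutative monoids $D(\Bialg)\to\cD$ to $\Al(\Co(\cD))$.
\end{prop}
\begin{proof}
By definition, $\Al(\Co(\cD))$ is the space of natural maps $N_m\Alg(S)\times N_n\Coalg(T)\to\cD_{m,n}(S\times T)$. Both spaces in the statement are ends over $([m],[n])$. So it suffices to fix $m$, $n$ and an arbitrary commutative monoid $R$, and to show that
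\begin{equation}
\label{levelwise}
\Map\big(D(\Bialg)_{m,n},R\big)\to\Map_{S,T}\big(N_m\Alg(S)\times N_n\Coalg(T),\,R(S\times T)\big)
\end{equation}
is an equivalence, where $\Map_{S,T}$ denotes maps natural in $S$ and $T$.

A chain $I_0\to\dots\to I_m$ in $\Alg$ is canonically the disjoint union of its fibres over the points of $I_m$. When $I_m$ is a point, each $I_s$ is linearly ordered and the chain has no non-trivial automorphisms. Hence $N_m\Alg$ is the free symmetric monoidal groupoid on the set $U_m$ of isomorphism classes of chains ending in a point. Equivalently, it is the free commutative monoid in spaces on $U_m$. In the same way $N_n\Coalg$ is free on the set $V_n$ of classes of chains $J_0\leftarrow\dots\leftarrow J_n$ with $J_0$ a point.

An object of $D(\Bialg)_{m,n}$ is a grid of pseudo-pullback squares. It is determined up to unique isomorphism by the two sides meeting at $(m,0)$, which may be any diagram
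\begin{equation*}
I_0\to\dots\to I_m=J_0\leftarrow\dots\leftarrow J_n
\end{equation*}
in $\Alg$. Decomposing over $I_m$ shows that $D(\Bialg)_{m,n}$ is free on $U_m\times V_n$, the generator $(u,v)$ being $\pi(u,v)$.

The source of Eq.~\ref{levelwise} is therefore $R(\underline 1)^{U_m\times V_n}$. For each $S$ the functor $T\mapsto R(S\times T)$ is a commutative monoid, so the target is $\Map(N_m\Alg,R^{V_n})\simeq R(\underline 1)^{U_m\times V_n}$. Under these identifications the map is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Coherence}]
The equivalence of Theorem \ref{Gluing} is natural in both variables. It therefore identifies the end in Eq.~\ref{end} with the space of maps of bisimplicial commutative monoids $D(\Bialg)\to\Sq(\cB)$. By Proposition \ref{bilinear} this is $\Al(\Co(\Sq(\cB)))$, the space of algebras in $\LaxCo(\cB)$.

If $\cB=\cV$ is an $\infty$-category, then all lax functors into it are functors. In this case $\Sq(\cV)_{m,\bullet}=N\Fun([m],\cV)$, so $\LaxCo(\cV)$ is the usual $\infty$-category of coalgebras.
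\end{proof}

For a tight lax bialgebra, let $\gamma_{m,n}$ be the $2$-morphism of the lax square which it assigns to $\pi(\mu_m,\delta_n)$. Up to an invertible $2$-morphism this is the compositor $\Phi_{\delta_n,\mu_m}$.

\begin{cor}
\label{four}
A tight lax bialgebra is a bialgebra if and only if $\gamma_{0,0}$, $\gamma_{0,2}$, $\gamma_{2,0}$ and $\gamma_{2,2}$ are invertible.
\end{cor}
\begin{proof}
Necessity is clear. For sufficiency, by Lemma \ref{tightcrit} we need only show that every square of $D(\Bialg)$ is sent to a lax square with invertible $2$-morphism. The squares with this property are closed under pasting and disjoint union.

Call a morphism of $\Alg$ {\em binary} if its fibres have at most two elements. Binary morphisms generate $\Alg$ and are stable under pseudo-pullback. So every square is pasted from squares with binary sides. Each of these is a disjoint union of squares $\pi(\mu_m,\delta_n)$ with $m,n\leq 2$, and those with $m=1$ or $n=1$ are degenerate.
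\end{proof}

\section{The classification of universal Hall bialgebras}
\label{Sec:class}

It remains to compute $\Al$ and $\Co$ for spans. For a single operation this has been done by Stern.

\begin{thm}[\cite{Stern}]
\label{SternThm}
For $\cC\in\Lex$ there is a natural equivalence over $\cC^\simeq$ between $\Seg(\cC)^\simeq$ and the space of algebras in $\Span(\cC)$. It sends $\cX$ to the object $\cX_1$ with $m$-fold product $\cX_1^m\leftarrow\cX_m\to\cX_1$.
\end{thm}

Naturality is part of Stern's construction. He presents both sides as diagrams in $\cC$ subject to finite limit conditions, and compares them by restriction along functors between index categories which do not depend on $\cC$. Reversing spans gives a natural equivalence $\Span(\cC)\simeq\Span(\cC)^\op$, so the same statement holds for coalgebras.

\begin{prop}
\label{step}
For every $d\geq 0$ there are natural equivalences of $d$-fold simplicial commutative monoids
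\begin{equation*}
\Al(\SPAN_{d+1}(\cC))\simeq\SPAN_d(\Seg(\cC))\simeq\Co(\SPAN_{d+1}(\cC)).
\end{equation*}
Under them, passing to the underlying object corresponds to the functor $\cX\mapsto\cX_1$.
\end{prop}
\begin{proof}
Put $\cC_{\mathbf k,S}=\Cart(\Sigma^{\mathbf k},\cC(S))$. The functor $T\mapsto\cC_{\mathbf k,S\times T}$ is a commutative monoid in $\Lex$. It is therefore the cartesian monoidal structure on $\cC_{\mathbf k,S}$, naturally in $\mathbf k$ and $S$. So $\SPAN_{d+1}(\cC)_{\mathbf k,\bullet}(S\times-)$ is the nerve of the symmetric monoidal $\infty$-category $\Span(\cC_{\mathbf k,S})$. By Theorem \ref{SternThm}, its spaces of algebras and of coalgebras are both naturally equivalent to
\begin{equation*}
\Seg\big(\Cart(\Sigma^{\mathbf k},\cC(S))\big)^\simeq\simeq\Cart\big(\Sigma^{\mathbf k},\Seg(\cC(S))\big)^\simeq .
\end{equation*}
These two spaces agree because limits are pointwise: each consists of the functors $\Sigma^{\mathbf k}\times\Delta^\op\to\cC(S)$ which are cartesian in the first variable and $2$-Segal in the second. Finally, $S\mapsto\Seg(\cC(S))$ is a commutative monoid in $\Lex$, so it is the cartesian monoidal structure on $\Seg(\cC)$. The last claim holds because Stern's equivalence lies over $\cC^\simeq$.
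\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Proposition \ref{SqSpan} and the case $d=1$ of Proposition \ref{step} give a symmetric monoidal equivalence
\begin{equation}
\label{laxco}
\LaxCo(\Span_2(\cC))\simeq\Span(\Seg(\cC)).
\end{equation}
By Theorem \ref{Coherence}, the algebras on the left are the tight lax bialgebras in $\Span_2(\cC)$. By Theorem \ref{SternThm}, the algebras on the right are the double $2$-Segal objects in $\cC$. Every step is natural in $\cC$.

We now identify the structure associated to $\cX$. The algebra on the right of Eq.~\ref{laxco} has underlying object $\cX_{1,\bullet}$, which gives the restriction to $\Coalg$. The restriction to $\Alg$ is the image of this algebra under evaluation in degree $1$. By the naturality of Theorem \ref{SternThm}, that is the algebra of $\cX_{\bullet,1}$.

The product $\mu_m$ is the span $\cX_{1,\bullet}^m\leftarrow\cX_{m,\bullet}\to\cX_{1,\bullet}$. Regard it as a $2$-Segal object in $\Fun(\Sigma^1,\cC)$. The image of $\pi(\mu_m,\delta_n)$ is its $n$-fold coproduct, namely
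\begin{equation*}
\xymatrix@R=1.1pc{
\cX_{1,1}^m & \cX_{m,1}\ar[l]\ar[r] & \cX_{1,1}\\
\cX_{1,n}^m\ar[u]\ar[d] & \cX_{m,n}\ar[l]\ar[r]\ar[u]\ar[d] & \cX_{1,n}\ar[u]\ar[d]\\
\cX_{1,1}^{mn} & \cX_{m,1}^n\ar[l]\ar[r] & \cX_{1,1}^n\,.}
\end{equation*}
By Eq.~\ref{cell} the $2$-morphism of this square is Eq.~\ref{gamma}. A span is invertible exactly when both its legs are, so the statement about bialgebras follows from Corollary \ref{four}.
\end{proof}

\begin{remark}
Eq.~\ref{laxco} also determines the morphisms between algebras in $\LaxCo(\Span_2(\cC))$, which respect products strongly and coproducts laxly. By (\cite{God} 1.1) applied to $\Seg(\cC)$, they are the spans $\cX\leftarrow\cY\to\cX'$ of double $2$-Segal objects for which the maps
\begin{equation*}
\cX_{m,n}\times_{\cX_{1,n}}\cY_{1,n}\longleftarrow\cY_{m,n}\longrightarrow\cY_{1,n}^m\times_{(\cX'_{1,n})^m}\cX'_{m,n}
\end{equation*}
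are equivalences for all $m$ and $n$.
\end{remark}

Iterating Proposition \ref{step} classifies any number of laxly compatible products and coproducts in Haugseng's multiple $\infty$-categories of spans.

\begin{cor}
\label{nfold}
Let each of $\mathsf P_1,\dots,\mathsf P_n$ be either $\Al$ or $\Co$. Then for all $d\geq0$,
\begin{equation*}
\mathsf P_1\cdots\mathsf P_n\big(\SPAN_{d+n}(\cC)\big)\simeq\SPAN_d\big(\Seg^n(\cC)\big),
\end{equation*}
where $\Seg^n(\cC)$ is the $\infty$-category of $n$-fold simplicial objects which are $2$-Segal in each variable.
\end{cor}

\section{The role of the hypotheses}
\label{Sec:sharp}

\subsection{Tightness is not automatic}

\begin{prop}
There is a lax bialgebra in $\Span_2(\Set)$ which is not tight, and so is not the universal Hall bialgebra of any double $2$-Segal set.
\end{prop}
\begin{proof}
The underlying object will be the point. Its endomorphisms in $\Span_2(\Set)$ are sets, composed by cartesian product, and every function is a $2$-morphism.

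For a morphism $f=(I\leftarrow P\to J)$ of $\Bialg$, call two distinct elements of $P$ {\em parallel} if they have the same images in $I$ and $J$. Let $F(f)$ be the set of binary relations on $P$ which relate only parallel elements. Given $g=(J\leftarrow P'\to K)$, define $F(g)\times F(f)\to F(gf)$ by sending $(R',R)$ to the relation on $P\times_JP'$ given by
\begin{equation*}
(x,x')\sim(y,y')\quad\Longleftrightarrow\quad(xRy\text{ and }x'=y')\ \text{ or }\ (x=y\text{ and }x'R'y').
\end{equation*}
These maps are unital. They are associative because both bracketings relate two triples exactly when these differ in a single coordinate and are related in that coordinate. Parallel elements lie in the same summand of a disjoint union, so restriction gives bijections $F(f\amalg f')\cong F(f)\times F(f')$ compatible with the compositors and the symmetry. Hence $F$ is a symmetric monoidal lax functor.

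If $f$ lies in $\Alg$ or $\Coalg$ there are no parallel elements and $F(f)$ is a point, so $F$ is a lax bialgebra. However $F(\mu_2\delta_2)$ has four elements, while $F(\mu_2)\times F(\delta_2)$ has one.
\end{proof}

\subsection{One row and one column do not suffice}

In (\cite{Penney} 4) compositors are prescribed for an arbitrary bisimplicial object $\cX$ and are asserted to form a lax functor. The following example shows that they need not do so, even when $\cX_{\bullet,1}$ and $\cX_{1,\bullet}$ are $2$-Segal.

\begin{exam}
Let $X$ be the quotient of $\Delta[3,2]$ which collapses to a point all pairs $([m]\to[3],[n]\to[2])$ having a non-surjective component. Then $X_{m,n}$ is a point if $m\leq2$ or $n\leq1$, while $X_{3,2}$ has two elements. Consider the triple
\begin{equation*}
\underline3\xrightarrow{\ f=\mu_2\amalg\id\ }\underline2\xrightarrow{\ g=\mu_2\ }\underline1\xrightarrow{\ h=\delta_2\ }\underline2 .
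\end{equation*}
We use the formulas at the start of (\cite{Penney} 4). The apex of each $1$-morphism is a limit of sets $X_{m,1}$ and $X_{1,n}$, so it is a point. The apexes of $\Phi_{g,f}$, $\Phi_{h,g}$ and $\Phi_{hg,f}$ are limits of sets $X_{m,1}$, $X_{1,n}$ and $X_{2,2}$, so they are points too. The apex of $\Phi_{h,gf}=\Phi_{\delta_2,\mu_3}$ is $X_{3,2}$. Thus the left side of Eq.~\ref{assoc} has two elements and the right side has one.
\end{exam}

\subsection{Not every Hall algebra is a tight lax bialgebra}

For a monoid $G$, let $B_\bullet G$ be the simplicial set with $B_kG=G^k$. It is Segal and hence $2$-Segal, so it makes $G$ both an algebra and a coalgebra in $\Span(\cS)$. Theorem \ref{Main} lets us decide when these can be made laxly compatible.

\begin{prop}
The algebra and coalgebra defined by $B_\bullet G$ underlie a tight lax bialgebra in $\Span_2(\cS)$ if and only if every left invertible element of $G$ is central.
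\end{prop}
\begin{proof}
By Theorem \ref{Main}, we are asking for a double $2$-Segal space $\cX$ with equivalences $\cX_{\bullet,1}\simeq B_\bullet G\simeq\cX_{1,\bullet}$ which agree on $\cX_{1,1}$.

Suppose that $\cX$ exists. Each $z\in\pi_0\cX_{m,n}$ has entries $z_{ij}\in G$, obtained by restriction to the edges $\{i-1,i\}$ and $\{j-1,j\}$. For $z\in\pi_0\cX_{2,2}$ the two inner face maps commute, so
\begin{equation}
\label{interchange}
z_{11}z_{21}z_{12}z_{22}=z_{11}z_{12}z_{21}z_{22}.
\end{equation}
Let $gg'=1$ and $h\in G$. Degenerating $(g,g')\in\cX_{2,1}$ gives $u\in\cX_{2,2}$ with $u_{12}=g$, $u_{22}=g'$ and other entries $1$. Degenerating $h$ twice gives $w\in\cX_{2,2}$ with $w_{21}=h$ and other entries $1$. In the first direction, the faces $d_1u$ and $d_2w$ are both $(1,1)\in\cX_{1,2}\simeq G^2$. As $\cX_{\bullet,2}$ is $2$-Segal, there is $y\in\pi_0\cX_{3,2}$ with $d_3y=u$ and $d_1y=w$. Its face $z=d_0y$ has $z_{11}=z_{22}=1$, $z_{12}=g'$ and $z_{21}=h$. Eq.~\ref{interchange} now gives $hg'=g'h$.

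Conversely, suppose that left invertible elements are central. Then they are units, and a product is a unit exactly when all of its factors are. Let $X_{m,n}$ be the set of $m\times n$ matrices over $G$ whose non-unit entries occupy a chain in the poset $\{1,\dots,m\}\times\{1,\dots,n\}$. Restrictions and monotone images of chains are chains, so we have simplicial subsets $X_{\bullet,n}\subset B_\bullet(G^n)$ and $X_{m,\bullet}\subset B_\bullet(G^m)$. Entries in incomparable positions commute, since one of them is a unit. Hence multiplying out a rectangle by rows or by columns gives the same result, and $X$ is a bisimplicial set with $X_{\bullet,1}=X_{1,\bullet}=B_\bullet G$.

Fix a block of consecutive rows in an arbitrary matrix. An incomparable pair of non-units either lies within the block, or gives such a pair once the block is multiplied out to a single row. So the matrix lies in $X$ whenever the block and the contracted matrix both do. Since $B_\bullet(G^n)$ is $2$-Segal, so is $X_{\bullet,n}$. The other direction is symmetric.
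\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} Fernando Abell\'an. Comparing lax functors of $(\infty,2)$-categories. arXiv:2311.12746, 2023.

\bibitem{BS} Shaul Barkan and Jan Steinebrunner. Segalification and the Boardman--Vogt tensor product. arXiv:2301.08650, 2023.

\bibitem{Dyc} Tobias Dyckerhoff. Higher categorical aspects of Hall algebras. arXiv:1505.06940, 2015.

\bibitem{DK} Tobias Dyckerhoff and Mikhail Kapranov. Higher Segal spaces I. arXiv:1212.3563, 2012.

\bibitem{FGKPW} Matthew Feller, Richard Garner, Joachim Kock, May U. Proulx and Mark Weber. Every $2$-Segal space is unital. {\em Communications in Contemporary Mathematics}, 23, 2021.

\bibitem{GR} Dennis Gaitsgory and Nick Rozenblyum. {\em A Study in Derived Algebraic Geometry, Volume I}. American Mathematical Society, 2017.

\bibitem{GKT} Imma G\'alvez-Carrillo, Joachim Kock and Andrew Tonks. Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory. arXiv:1512.07573, 2015.

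\bibitem{GHN} David Gepner, Rune Haugseng and Thomas Nikolaus. Lax colimits and free fibrations in $\infty$-categories. {\em Documenta Mathematica}, 22:1225--1266, 2017.

\bibitem{God} Jonte G\"odicke. An $\infty$-category of $2$-Segal spaces. arXiv:2407.13357, 2024.

\bibitem{GHS} Jonte G\"odicke, Quoc P. Ho and Walker H. Stern. The $(\infty,\infty)$-category of spans. arXiv:2608.29495, 2026.

\bibitem{Green} James A. Green. Hall algebras, hereditary algebras and quantum groups. {\em Inventiones mathematicae}, 120:361--377, 1995.

\bibitem{Hau} Rune Haugseng. Iterated spans and classical topological field theories. arXiv:1409.0837, 2014.

\bibitem{JFS} Theo Johnson-Freyd and Claudia Scheimbauer. (Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories. {\em Advances in Mathematics}, 307:147--223, 2017.

\bibitem{Juran} Branko Juran. On orthogonal factorization systems and double categories. arXiv:2501.01363, 2025.

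\bibitem{Lack} Stephen Lack. Composing PROPs. {\em Theory and Applications of Categories}, 13(9):147--163, 2004.

\bibitem{LZ} Yifeng Liu and Weizhe Zheng. Gluing restricted nerves of $\infty$-categories. arXiv:1211.5294, 2012.

\bibitem{Lou} F\'elix Loubaton. Effectivity of generalized double $\infty$-categories. arXiv:2503.19242, 2025.

\bibitem{LR} F\'elix Loubaton and Jaco Ruit. On the squares functor and the Gaitsgory--Rozenblyum conjectures. arXiv:2507.07807, 2025.

\bibitem{HA} Jacob Lurie. {\em Higher Algebra}. 2017.

\bibitem{Lurie2} Jacob Lurie. $(\infty,2)$-categories and the Goodwillie calculus I. arXiv:0905.0462, 2009.

\bibitem{Penney0} Mark D. Penney. Simplicial spaces, lax algebras and the $2$-Segal condition. arXiv:1710.02742, 2017.

\bibitem{Penney} Mark D. Penney. The universal Hall bialgebra of a double $2$-Segal space. arXiv:1711.10194, 2017.

\bibitem{Pir} Teimuraz Pirashvili. On the PROP corresponding to bialgebras. {\em Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 43(3):221--239, 2002.

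\bibitem{Stern} Walker H. Stern. $2$-Segal objects and algebras in spans. {\em Journal of Homotopy and Related Structures}, 16, 2021. arXiv:1905.06671.

\end{thebibliography}

\end{document}
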